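\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Bcom}{B_{\mathrm{com}}}
\newcommand{\Ecom}{E_{\mathrm{com}}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\im}{\mathop{\mathrm{im}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Classifying spaces for commutativity of $SU(2)$, $U(2)$ and $O(2)$\\ via complements of orbits in spheres}
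\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $G=SU(2)$, $U(2)$ and $O(2)$, Antol\'in-Camarena, Gritschacher and Villarreal determined the integral and mod 2 cohomology rings of $\Bcom G$, the Steenrod squares, and the homotopy type of $\Ecom G$. We give a short proof of these results. It rests on one observation: $\Ecom G$ is equivalent, compatibly with the action of $G$, to a sphere with a single orbit removed.
\end{abstract}

\tableofcontents

\section{Introduction}

The commuting tuples in a Lie group $G$ form a simplicial subspace $\Hom(\Z^\bullet,G)$ of the nerve of $G$. Its realization $\Bcom G\subset BG$ is the \emph{classifying space for commutativity} of Adem, Cohen and Torres-Giese \cite{ACT}. The part of $EG$ lying over it is a principal $G$-bundle $\Ecom G\to\Bcom G$, whose total space is the homotopy fiber of $\Bcom G\to BG$. Adem and G\'omez \cite{AG} related these spaces to bundles with commuting transition functions and studied their rational cohomology.

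Integral information is harder to obtain. For $SU(2)$, $U(2)$ and $O(2)$ it was worked out by Antol\'in-Camarena, Gritschacher and Villarreal \cite{AGV}, and the purpose of this paper is to simplify their proof.

\paragraph*{Summary of the results.}
We prove the following statements, which are Theorems 1.1, 4.1, 1.2, 1.4 and 1.5 of \cite{AGV}. (That paper also treats a variant of $\Bcom SO(3)$, which we do not discuss.) A bar denotes reduction mod 2, and $\beta$ is the integral Bockstein. The classes $c_i$, $w_i$, $W_i=\beta(w_i)$ and $p_1$ are pulled back from $BG$, and so are the Steenrod squares of $\bar c_i$ and $w_i$.

\begin{theorem}\label{thm:su2}\leavevmode
\begin{enumerate}
\item Restriction $H^*(\Bcom U(2);\Z)\to H^*(\Bcom SU(2);\Z)$ is onto with kernel $(c_1)$, and
\[H^*(\Bcom SU(2);\Z)\cong\Z[c_2,y_1,x_2]/(2x_2,y_1^2,x_2y_1,x_2^2).\]
Here $y_1$ and $x_2$, of degrees $4$ and $6$, are the restrictions of the classes $y_1$ and $y_2$ of Theorem \ref{thm:u2}.
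\item There is a class $x_1$ of degree $5$ with $\beta(x_1)=x_2$ and
\[H^*(\Bcom SU(2);\F_2)\cong\F_2[\bar c_2,\bar y_1,x_1,\bar x_2]/(\bar y_1,x_1,\bar x_2)^2.\]
\item The total squares are $\Sq(\bar c_2)=\bar c_2+\bar c_2^2$, $\Sq(\bar y_1)=\bar y_1$, $\Sq(x_1)=x_1+\bar x_2$ and $\Sq(\bar x_2)=\bar x_2+\bar c_2\bar y_1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:u2}\leavevmode
\begin{enumerate}
\item $H^*(\Bcom U(2);\Z)\cong\Z[c_1,c_2,y_1,y_2]/(2y_2-c_1y_1,y_1^2,y_1y_2,y_2^2)$, with $\deg y_i=2i+2$.
\item $H^*(\Bcom U(2);\F_2)\cong\F_2[\bar c_1,\bar c_2,\bar y_1,\bar y_2]/(\bar c_1\bar y_1,\bar y_1^2,\bar y_1\bar y_2,\bar y_2^2)$.
\item $\Sq(\bar y_1)=\bar y_1$ and $\Sq(\bar y_2)=\bar y_2+\bar c_2\bar y_1+\bar c_1^2\bar y_2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:o2}
There are classes $r\in H^2(\Bcom O(2);\Z)$ and $s\in H^3(\Bcom O(2);\F_2)$ with the following properties.
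\begin{enumerate}
\item $H^*(\Bcom O(2);\F_2)\cong\F_2[w_1,w_2,\bar r,s]/(w_1\bar r,\bar r^2,\bar rs,s^2)$.
\item Put $b_1=\beta(s)$, $b_2=\beta(w_1s)$ and $b_3=\beta(w_2s)$. Then
\[H^*(\Bcom O(2);\Z)\cong\Z[W_1,W_2,p_1,r,b_1,b_2,b_3]/I,\]
where $I$ is generated by $W_2^2-p_1W_1$, $r^2-4p_1$, $b_2p_1-b_3W_2$, $b_2W_2-b_3W_1$ and all the elements $2W_i$, $rW_i$, $b_1W_i$, $2b_i$, $rb_i$, $b_ib_j$.
\item $\Sq(\bar r)=\bar r$ and $\Sq(s)=s+w_2\bar r+w_1^2s$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:esu2}
$\Ecom SU(2)\simeq\Ecom U(2)\simeq S^4\vee\Sigma^4\RP^2$.
\end{theorem}

\begin{theorem}\label{thm:eo2}
$\Ecom O(2)\simeq S^2\vee S^2\vee S^3$.
\end{theorem}

\paragraph*{The method.}
Let $Z$ be the center of $G$. In Section \ref{sec:model} an explicit map identifies $\Ecom G$ with the complement of an orbit $G/Z$ in a representation sphere:
\[\Ecom SU(2)\simeq \Ecom U(2)\simeq S^8\setminus\RP^3,\qquad \Ecom O(2)\simeq S^4\setminus(S^1\sqcup S^1).\]
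Most of the information is then read off from the boundary of a tube around that orbit. For $SU(2)$ this boundary is $\RP^3\times S^4$, and its subspace $\RP^2\times S^4$ supplies the equivalence of Theorem \ref{thm:esu2}. Its Borel construction is $\RP^\infty\times S^4$, whose mod 2 cohomology turns out to contain that of $\Bcom SU(2)$ as a subring. This gives all the products and Steenrod squares at once. A single calculation covers both $U(2)$ and the mod 2 cohomology for $O(2)$.

The proof in \cite{AGV}, which is the only earlier one we know, starts from a homotopy pushout. It uses Serre spectral sequences with local coefficients, Wu classes and computer algebra for the cohomology. For Theorem \ref{thm:esu2} it reduces to two candidate complexes and distinguishes them by $\Sq^2$. Our calculations need only the exact sequences of a pair, of Gysin, of Mayer--Vietoris and of Bockstein, together with a transfer. Section \ref{sec:types}, on the homotopy types, uses none of the cohomology calculations.

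\paragraph*{Relation to earlier work.}
Several ingredients are borrowed. The homogeneous description of $\Ecom G$ comes from \cite{AV,AGV2}. The decomposition in the proof of Proposition \ref{prop:mu} is a form of the pushouts of \cite[Section 6]{AG} and \cite[Sections 2 and 6]{AGV}; we prove what we need of it. The passage from $U(2)$ to $SU(2)$ through a circle bundle is the one used in \cite{AGV}. The sphere of symmetric operators and the retraction in Lemma \ref{lem:retract} appear in Agrachev \cite{Agr}, who identifies such spaces of operators with Thom spaces. They are closely related to Vassiliev's order complexes of Grassmannians \cite{Vas} and to the description of the convex hull of $SO(3)$ by semidefinite $4\times4$ matrices \cite{SSS}. What we add is the comparison of these spaces with $\Ecom G$ and the calculations that follow from it.

\section{A model for $\Ecom G$ inside a sphere}\label{sec:model}

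From now on $G$ is $SU(2)$, $U(2)$ or $O(2)$, so $Z$ consists of the scalar matrices in $G$. We realize $EG$ from the simplicial space $G^{\bullet+1}$, in which faces delete entries, degeneracies repeat them, and $G$ acts by left translation. Then $\Ecom G=|E_\bullet|$, where
\[E_n=\{(g_0,\dots,g_n)\in G^{n+1}\mid\text{the elements $g_0^{-1}g_i$ commute pairwise}\}.\]
Write $Y_{hG}=EG\times_GY$ and $H_G^*(Y)=H^*(Y_{hG})$. Since $\Ecom G\to\Bcom G$ is a principal bundle, $\Bcom G\simeq(\Ecom G)_{hG}$ over $BG$.

\subsection{Operators of rank at most two}

Let $\HH=\R\cdot SU(2)\subset M_2(\C)$ be the algebra of quaternions, a Euclidean $4$-space with unit sphere $SU(2)$. Each $g\in U(2)$ determines a real line $\ell(g)=\C g\cap\HH$. We have $\ell(gh)=\ell(g)\ell(h)$, and $\ell(g)=\ell(h)$ exactly when $g^{-1}h$ is scalar.

\begin{lemma}\label{lem:plane}
A tuple $(g_0,\dots,g_n)$ lies in $E_n$ if and only if the lines $\ell(g_i)$ span a space of dimension at most two.
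\end{lemma}

\begin{proof}
Both conditions are invariant under left translation, so assume $g_0=1$. Scalar factors do not affect commutation. Quaternions commute pairwise if and only if their imaginary parts lie on one line through $0$, that is, if and only if together with $1$ they span at most a plane.
\end{proof}

For $SU(2)$ and $U(2)$, every line in $\HH$ is of the form $\ell(g)$, and we let $\cS$ be the space of all real symmetric operators on $\HH$. For $O(2)$, split $\HH$ orthogonally as $\HH_0\oplus\HH_1$, the planes of matrices with real and with imaginary entries. Rotations give all the lines in $\HH_0$, and reflections give all the lines in $\HH_1$. In this case we let $\cS$ consist of the symmetric operators preserving $\HH_0$ and $\HH_1$. In every case the rank one projections in $\cS$ are exactly the orthogonal projections $P_g$ onto the lines $\ell(g)$, $g\in G$.

A pair $(g,h)\in G\times G$ gives an isometry $x\mapsto pxq^{-1}$ of $\HH$, where $p\in\ell(g)$ and $q\in\ell(h)$ are unit vectors. It is well defined up to sign, so $G\times G$ acts on subspaces of $\HH$ and, by conjugation, on $\cS$. By the action of $G$ we mean that of the first factor, for which $g\cdot P_h=P_{gh}$. Put
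\[X=\{A\in\cS\mid A\text{ is positive semidefinite, of trace $1$ and of rank at most $2$}\}.\]
By Lemma \ref{lem:plane}, taking barycenters defines a $G$-map
\[\mu\colon\Ecom G\to X,\qquad[g_0,\dots,g_n;t_0,\dots,t_n]\mapsto\sum_it_iP_{g_i}.\]

\begin{proposition}\label{prop:mu}
The map $\mu$ is a homotopy equivalence of the underlying spaces.
\end{proposition}

\begin{proof}
Let $\cP$ be the space of planes in $\HH$ spanned by lines $\ell(g)$, $g\in G$. It is a finite union of $(G\times G)$-orbits. Indeed, for $SU(2)$ and $U(2)$ it is the whole Grassmannian, on which $G\times G$ acts through $SO(4)$. For $O(2)$ it consists of $\HH_0$, $\HH_1$ and the torus $\PP(\HH_0)\times\PP(\HH_1)$. The torus is one orbit, because a pair of rotations $(p,q)$ multiplies $\HH_0$ by $pq^{-1}$ and $\HH_1$ by $pq$.

Let $E'_n\subset E_n$ consist of the tuples with all $\ell(g_i)$ equal, and let $X'=\{P_g\}\cong G/Z$. Define
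\begin{align*}
\tilde E_n&=\{(\Pi,g_0,\dots,g_n)\in\cP\times E_n\mid\ell(g_i)\subset\Pi\text{ for all }i\},\\
\tilde X&=\{(\Pi,A)\in\cP\times X\mid\im A\subset\Pi\},
\end{align*}
and let $\tilde E'_n$ and $\tilde X'$ be the preimages of $E'_n$ and $X'$. Outside $E'_n$, and outside $X'$, there is exactly one choice of $\Pi$. All these spaces are compact Hausdorff, so $E_n=E'_n\cup_{\tilde E'_n}\tilde E_n$ and $X=X'\cup_{\tilde X'}\tilde X$. Thus $\mu$ is the map between the pushouts of the rows of
\[\xymatrix{
|E'_\bullet|\ar[d]&|\tilde E'_\bullet|\ar[l]\ar[r]\ar[d]&|\tilde E_\bullet|\ar[d]\\
X'&\tilde X'\ar[l]\ar[r]&\tilde X.}\]
The arrows pointing right are cofibrations, because compact semialgebraic pairs can be triangulated \cite[Theorem 9.2.1]{BCR}. For the upper one, note that $|\tilde E_\bullet|$ is built from $|\tilde E'_\bullet|$ by successively attaching the spaces $\tilde E_n\times\Delta^n$ along closed semialgebraic subsets. For the same reason all the spaces have CW homotopy type.

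By the gluing lemma it suffices to show that the vertical maps are equivalences. Recall that an equivariant map to an orbit of a compact Lie group is a fiber bundle. Hence the left map is a bundle with fiber $EZ$, and so is the middle map, which is a pullback of it. The right map is a map of bundles over $\cP$. The fiber of $\tilde X$ over $\Pi$ is non-empty and convex. The fiber of $|\tilde E_\bullet|$ is $|C^{\bullet+1}|$ for the non-empty space $C=\{g\mid\ell(g)\subset\Pi\}$, and is contractible as well.
\end{proof}

\subsection{The complement of an orbit}

Set $d=2$ for $SU(2)$ and $U(2)$, and $d=1$ for $O(2)$. The space $V\subset\cS$ of traceless operators has dimension $4d+1$. We regard its unit sphere $S\cong S^{4d}$ as the space of non-scalar operators in $\cS$, modulo adding scalars and multiplying by positive numbers. If $\lambda_1\geq\dots\geq\lambda_4$ denote the eigenvalues, then $X$ embeds in $S$ as the locus $\lambda_3=\lambda_4$. The locus $\lambda_1=\lambda_3$ is the orbit
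\[\Gamma=\{[-P_g]\mid g\in G\}\cong G/Z,\]
which has codimension $2d+1$. Let $M=S\setminus\Gamma$.

\begin{lemma}\label{lem:retract}
The space $M$ deformation retracts equivariantly onto $X$.
\end{lemma}

\begin{proof}
Represent a point of $M$ by an operator $A$ with $\lambda_3=0$, so that $\lambda_1>0$. Its positive and negative parts $A_\pm=(\sqrt{A^2}\pm A)/2$ lie in $\cS$ and depend continuously on $A$. The operator $A_+-\tau A_-$ has eigenvalues $\lambda_1,\lambda_2,0,\tau\lambda_4$. Let $\tau$ decrease from $1$ to $0$.
\end{proof}

We have shown that
\begin{equation}\label{eq:model}
\Ecom G\simeq X\simeq M,\qquad\text{and}\qquad\Bcom G\simeq X_{hG}\simeq M_{hG}\text{ over }BG.
\end{equation}
Since $Z$ acts trivially on $S$, an invariant tubular neighborhood of $\Gamma$ has the form $G/Z\times D^{2d+1}$, with trivial action on the disc. Its boundary is an equivariant embedding
\begin{equation}\label{eq:tube}
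G/Z\times S^{2d}\hookrightarrow M.
\end{equation}
The space $M$ and the tube are the same for $SU(2)$ and $U(2)$, and (\ref{eq:model}) is natural for $SU(2)\subset U(2)$.

\begin{lemma}\label{lem:rep}
Let $G=U(2)$ or $O(2)$, let $T$ be its diagonal subgroup, and let $\chi$ be the complex, respectively real, character $\diag(z_1,z_2)\mapsto z_1/z_2$. Then $V\cong\R^{d+1}\oplus\chi^{\oplus3}$ as a representation of $T$. In particular, the fixed set $F=S^T$ is a $d$-sphere contained in $M$.
\end{lemma}

\begin{proof}
For $U(2)$, make $\HH$ a complex plane by letting $\zeta$ act as left multiplication by $\diag(\zeta,\bar\zeta)$. Then $\diag(z_1,z_2)$ acts on $\cS$ as conjugation by a scalar $\zeta$ with $\zeta^2=z_1/z_2$. This fixes the four-dimensional space of complex linear operators in $\cS$, and multiplies the complementary six-dimensional space of antilinear ones by $\zeta^2$. For $O(2)$, the generator of $T/Z$ exchanges the two three-dimensional blocks of $\cS$. In both cases, removing the scalars gives the claim about $V$. Finally, $T$ has no fixed point on $G/Z$.
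\end{proof}

\section{Cohomology of $\Bcom U(2)$ and $\Bcom SU(2)$}

\subsection{Two restriction maps}\label{sec:common}

In this subsection the group and the coefficient ring $(G,k)$ are $(U(2),\Z)$, $(U(2),\F_2)$ or $(O(2),\F_2)$. We omit bars, and in the last case we write $c_i$ for $w_i$. Then
\[H^*(BT)=k[a_1,a_2],\qquad H^*(BZ)=k[t],\qquad\deg a_i=\deg t=d,\]
and $R:=H^*(BG)=k[c_1,c_2]$ is the ring of symmetric polynomials in $a_1,a_2$. Both $a_i$ restrict to $t$, so $c_1$ acts on $k[t]$ as $2t$ and $c_2$ acts as $t^2$. The Euler class of $\chi$ is $\delta=a_1-a_2$, and $\delta^2=c_1^2-4c_2\in R$ annihilates $k[t]$.

Let $\cH=H_G^*(M)\cong H^*(\Bcom G;k)$. Restriction to $F$ and along (\ref{eq:tube}) gives maps of $R$-algebras
\begin{align*}
\psi&\colon\cH\to H^*(BT\times S^d)=k[a_1,a_2,\epsilon]/(\epsilon^2),&\deg\epsilon&=d,\\
\rho&\colon\cH\to H^*(BZ\times S^{2d})=k[t,\sigma]/(\sigma^2),&\deg\sigma&=2d.
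\end{align*}
Let $K$ be the kernel of the map $\cH\to H^*(BT)$ given by restriction to one point of $F$. The sphere $F$ is connected and is preserved by the normalizer of $T$, so the image of this map consists of symmetric polynomials. Hence
\[\cH=R\oplus K.\]
By definition $\psi(K)\subset(\epsilon)$. As $M$ is connected and $Z$ acts trivially on it, all points of $M$ give the same restriction map to $H^*(BZ)$, so also $\rho(K)\subset(\sigma)$. For $y\in K$ we write $\rho(y)=\sigma\cdot\partial y$ with $\partial y\in k[t]$.

\begin{lemma}\label{lem:ses}
There is a class $e\in K$ of degree $4d$ with $\psi(e)=\pm\delta^3\epsilon$, and an exact sequence of $R$-modules
\[0\to R\xrightarrow{\;e\;}K\xrightarrow{\;\partial\;}k[t]\to0.\]
Moreover, $e\in c_1K+c_2K$.
\end{lemma}

\begin{proof}
The Euler class of $V$ vanishes in $R\subset H^*(BT)$, because $V^T\neq0$. So $H_G^*(S)$ is a free $R$-module on $1$ and a class $e$ that restricts to a generator of $H^{4d}(S)$. After subtracting an element of $R$, we may assume that $e|_M$ lies in $K$; we call this class $e$ too. As a $T$-space, $S$ is the one-point compactification of $\R^d\oplus\chi^{\oplus3}$, with the point at infinity in $F$. Since $e$ vanishes at that point, its image in $H_T^*(S)$ is a Thom class. Restricting it to the compactification $F$ of $\R^d$ gives $\pm\delta^3\epsilon$.

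By excision, $H_G^{n+1}(S,M)\cong H^{n+1}(BZ\times(D^{2d+1},S^{2d}))\cong H^{n-2d}(BZ)$, and the connecting map of the pair $(S,M)$ takes the coefficient of $\sigma$ in $\rho$. The map $H_G^*(S,M)\to H_G^*(S)$ is zero, since its source is annihilated by $\delta^2$ and its target is free over the domain $R$. We obtain a short exact sequence $0\to R\oplus Re\to\cH\to k[t]\to0$, from which we remove the summand $R$.

It follows that $c_2$ is not a zero divisor on $\cH$. Let $G_1\subset G$ be the standard $U(1)$ or $O(1)$. Up to homotopy,
\[M\to M_{hG_1}\qquad\text{and}\qquad M_{hG_1}\to M_{hG}\]
are sphere bundles with Euler classes $c_1$ and $c_2$. The Gysin sequence of the second gives $H_{G_1}^*(M)=\cH/c_2\cH$. That of the first then shows that the kernel of $\cH\to H^*(M)$ is $c_1\cH+c_2\cH$. The class $e$ lies in this kernel, because the inclusion $M\to S$ misses a point and so is null-homotopic. Projecting onto the summand $K$ proves the last claim.
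\end{proof}

Thus $\partial$ is bijective on classes of degree less than $4d$. Let $y_1,y_2\in K$ be the unique classes, of degrees $2d$ and $3d$, with $\partial y_1=1$ and $\partial y_2=t$.

\begin{proposition}\label{prop:main}
The map $(\psi,\rho)$ is injective, and for $k=\Z$ so is $\psi$ alone. For a suitable sign of $\epsilon$,
\begin{equation}\label{eq:values}
(\psi,\rho)(y_1)=(2\delta\epsilon,\ \sigma),\qquad(\psi,\rho)(y_2)=(c_1\delta\epsilon,\ t\sigma).
\end{equation}
Furthermore,
\[\cH\cong R[y_1,y_2]/(2y_2-c_1y_1,\ y_1^2,\ y_1y_2,\ y_2^2),\]
and for $k=\F_2$ we have $\Sq(y_1)=y_1$ and $\Sq(y_2)=y_2+c_2y_1+c_1^2y_2$.
\end{proposition}

\begin{proof}
The kernel of $\psi$ lies in $K$. The kernel of $\rho$ on $K$ is $Re$, where $\psi$ is injective. So $(\psi,\rho)$ is injective, and since $\epsilon^2=\sigma^2=0$ we get $K\cdot K=0$.

Applying $\partial$ shows that $c_1y_1=2y_2$. By Lemma \ref{lem:ses}, $e=\alpha c_1y_2+\alpha'c_2y_1$ for some $\alpha,\alpha'\in k$, and $\partial e=0$ forces $\alpha'=-2\alpha$. Therefore
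\[c_1e=\alpha(c_1^2-4c_2)y_2=\alpha\delta^2y_2.\]
Apply $\psi$ and cancel $\delta^2$ to get $\alpha\psi(y_2)=\pm c_1\delta\epsilon=\pm(a_1^2-a_2^2)\epsilon$. Hence $\alpha=\pm1$. This gives $\psi(y_2)$, and $\psi(y_1)$ follows from $c_1y_1=2y_2$.

The $R$-module $k[t]$ is generated by $1$ and $t$, and $e\in Ry_1+Ry_2$, so $K=Ry_1+Ry_2$. To find the relations, let $f,g\in R$ and suppose that $\psi(fy_1+gy_2)=0$, which means $2f+c_1g=0$. Over $\Z$ this says that $(f,g)$ is a multiple of $(c_1,-2)$, proving both the presentation and the injectivity of $\psi$. Over $\F_2$ it says that $g=0$. If also $\rho(fy_1)=0$, then $f(0,t^2)=0$, so $c_1$ divides $f$. This proves the presentation over $\F_2$.

Finally let $k=\F_2$, so that $\delta=c_1$. The images of $y_1$ and $y_2$ are $(0,\sigma)$ and $(c_1^2\epsilon,t\sigma)$. Their total squares are $(0,\sigma)$ and $\bigl((c_1^2+c_1^4)\epsilon,(t+t^2)\sigma\bigr)$, which are the images of $y_1$ and $y_2+c_1^2y_2+c_2y_1$.
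\end{proof}

\subsection{The integral cohomology rings}

\begin{proof}[Proof of part 1 of Theorems \ref{thm:u2} and \ref{thm:su2}]
For $U(2)$ this is Proposition \ref{prop:main} with $k=\Z$. The map $M_{hSU(2)}\to M_{hU(2)}$ is a circle bundle with Euler class $c_1$. Since $\psi$ is injective, $c_1$ is not a zero divisor on $\cH$. The Gysin sequence therefore identifies $H^*(\Bcom SU(2);\Z)$ with $\cH/c_1\cH$, which has the stated presentation.
\end{proof}

\subsection{The $\F_2$-cohomology rings and Steenrod squares}

\begin{proof}[Proof of parts 2 and 3 of Theorems \ref{thm:u2} and \ref{thm:su2}]
The conditions defining $y_1$ and $y_2$ are preserved by reduction mod 2. So for $U(2)$ we only need Proposition \ref{prop:main} with $k=\F_2$.

For $SU(2)$, the integral cohomology is $\Z[c_2]\{1,y_1\}\oplus\F_2[c_2]x_2$. By the Bockstein sequence, the mod 2 cohomology is free over $\F_2[\bar c_2]$ on $1,\bar y_1,x_1,\bar x_2$, where $\beta(x_1)=x_2$. Restriction along (\ref{eq:tube}) is now a map
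\[\rho\colon H^*(\Bcom SU(2);\F_2)\to H^*(\RP^\infty\times S^4;\F_2)=\F_2[v,\sigma]/(\sigma^2),\qquad\deg v=1.\]
We claim that
\[\rho(\bar c_2)=v^4,\qquad\rho(\bar y_1)=\sigma,\qquad\rho(x_1)=v\sigma,\qquad\rho(\bar x_2)=v^2\sigma.\]
Three of these values come from $U(2)$ by naturality, as $t$ restricts to $v^2$. The remaining one is a linear combination of $v^5$ and $v\sigma$, and $\Sq^1x_1=\bar x_2$ forces it to be $v\sigma$.

So $\rho$ takes an additive basis to distinct monomials, and is injective. All products of two of $\bar y_1,x_1,\bar x_2$ vanish because $\sigma^2=0$. The total squares follow from $\Sq(\sigma)=\sigma$ and $\Sq(v)=v+v^2$. For example, $\Sq(v^2\sigma)=v^2\sigma+v^4\sigma$ says that $\Sq(\bar x_2)=\bar x_2+\bar c_2\bar y_1$.
\end{proof}

\section{Cohomology of $\Bcom O(2)$}

Let $G=O(2)$. An operator in $X$ has two blocks, and either both have rank at most one or one of them is zero. Operators of the first kind form the join $J=\PP(\HH_0)*\PP(\HH_1)\cong S^3$. Those supported on $\HH_i$ form a $2$-disc $D_i$, which meets $J$ in its boundary $\PP(\HH_i)$. Thus
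\begin{equation}\label{eq:discs}
X=J\cup D_0\cup D_1.
\end{equation}
Reflections exchange the two discs, and the rotation through $\theta$ turns $D_0$ through $2\theta$.

The center of $D_0$ gives a map $j\colon BSO(2)\to X_{hG}$ over $BG$. Write $H^*(BSO(2);\Z)=\Z[u]$, so that $j^*p_1=u^2$. We define $r\in H_G^2(X;\Z)$ to be the image of the Thom class in
\[H_G^2(X,J;\Z)\cong H^2_{SO(2)}(D_0,\partial D_0;\Z),\]
oriented so that $j^*r=2u$.

\subsection{The $\F_2$-cohomology ring and Steenrod squares}

\begin{proof}[Proof of parts 1 and 3 of Theorem \ref{thm:o2}]
The class $\bar r$ vanishes on $J$, which contains the $T$-fixed point $\frac12(P_1+P_{\diag(1,-1)})$. So $\bar r\in K$. It is non-zero even in $H^2(X;\F_2)$, because $H^1(J;\F_2)=0$. Hence $\bar r=y_1$. Put $s=y_2$ and apply Proposition \ref{prop:main}.
\end{proof}

\subsection{The integral cohomology ring}

\begin{lemma}\label{lem:half}
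The map $j$ induces an isomorphism on cohomology with coefficients in $\Z[\frac12]$.
\end{lemma}

\begin{proof}
Up to homotopy, $j$ is the inclusion of $(D_0\sqcup D_1)_{hG}$. Let $Q=\PP(\HH_0)\times\PP(\HH_1)$ and let $L$ be the pair $([0,1],\{0,1\})$. By excision we must show that $H_G^*(Q\times L;\Z[\frac12])=0$, where a reflection $g$ acts by $(\ell_0,\ell_1,\tau)\mapsto(g\ell_1,g\ell_0,1-\tau)$.

All stabilizers of $SO(2)$ on $Q$ equal $Z$, and $BZ$ is $\Z[\frac12]$-acyclic. By the transfer, the group in question therefore consists of the invariants of $G/SO(2)$ in $H^*(Q/SO(2)\times L;\Z[\frac12])$. Each point $(\ell(g_0),\ell(g_1))$ of $Q$ is fixed by a reflection, namely $g_1g_0^{-1}$. So the generator of $G/SO(2)$ acts trivially on $Q/SO(2)$, while it reverses $L$. It acts on cohomology by $-1$, and the invariants vanish.
\end{proof}

We use a standard consequence of the Bockstein sequence \cite[Section 3.E]{Hat}. Suppose that a space has finitely generated integral homology in each degree, and that $\ker\Sq^1/\im\Sq^1$ is concentrated in even degrees. Then reduction mod 2 maps the $2$-primary torsion in its integral cohomology isomorphically onto $\im\Sq^1$. It also induces an isomorphism $(H^*(-;\Z)/\text{torsion})\otimes\F_2\cong\ker\Sq^1/\im\Sq^1$.

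\begin{proof}[Proof of part 2 of Theorem \ref{thm:o2}]
The operation $\Sq^1$ is linear over $\Lambda=\F_2[w_1^2,w_2^2]$. By part 1, the mod 2 cohomology is the direct sum of the free $\Lambda$-module on $1,w_1,w_2,w_1w_2$ and their products with $s$, and the free $\Lambda/(w_1^2)$-module on $\bar r,w_2\bar r$. By part 3, $\Sq^1$ is non-zero on just five of these ten generators, namely $w_1,w_2,s,w_1s,w_2s$. Its values on them are
\begin{equation}\label{eq:red}
\bar W_1=w_1^2,\quad\bar W_2=w_1w_2,\quad\bar b_1=w_2\bar r,\quad\bar b_2=w_1^2s,\quad\bar b_3=w_1w_2s+w_2^2\bar r.
\end{equation}
Recall also that $\bar p_1=w_2^2$. It follows that the reductions of the classes
\begin{gather}
p_1^n,\quad rp_1^n\qquad(n\geq0),\label{eq:free}\\
b_1p_1^n,\quad zW_1^mp_1^n\qquad(m,n\geq0,\ z\in\{W_1,W_2,b_2,b_3\})\label{eq:tors}
\end{gather}
form bases of $\ker\Sq^1/\im\Sq^1$ and of $\im\Sq^1$, respectively.

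The fact quoted above applies to $X_{hG}$, as $X$ is a finite complex. By Lemma \ref{lem:half} there is no odd torsion, so (\ref{eq:tors}) is an $\F_2$-basis of the torsion subgroup. The classes (\ref{eq:free}) form a basis of the torsion-free quotient after tensoring with $\F_2$, and by Lemma \ref{lem:half} also after inverting $2$. Hence they form a basis over $\Z$.

Each listed generator of $I$ gives a torsion class; for $r^2-4p_1$ this is because $j^*$ kills it. Each reduces to zero by (\ref{eq:red}) and part 1, and therefore vanishes. Conversely, modulo $I$ every monomial in $W_1,W_2,p_1,r,b_1,b_2,b_3$ is an integer multiple of one in (\ref{eq:free}) or (\ref{eq:tors}): discard the products that lie in $I$, and use the four binomials to eliminate $r^2$, $W_2^2$, $b_2W_2$ and $b_3W_2$. Since $I$ also contains twice each monomial in (\ref{eq:tors}), there are no further relations.
\end{proof}

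\section{The homotopy types of $\Ecom O(2)$ and $\Ecom SU(2)$}\label{sec:types}

\begin{proof}[Proof of Theorem \ref{thm:eo2}]
By (\ref{eq:model}) and (\ref{eq:discs}), $\Ecom O(2)$ is equivalent to $S^3$ with two $2$-cells attached. The attaching maps are null-homotopic, since $S^3$ is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:esu2}]
By (\ref{eq:model}), both $\Ecom SU(2)$ and $\Ecom U(2)$ are equivalent to $M=S^8\setminus\RP^3$. This space is $3$-connected by general position. By Alexander duality, its reduced integral homology is concentrated in degrees $4$ and $5$. In those two degrees both of the inclusions
\[\RP^2\times S^4\hookrightarrow\RP^3\times S^4\hookrightarrow M\]
induce isomorphisms. For the first this is the K\"unneth theorem. For the second, which is (\ref{eq:tube}), it is the Mayer--Vietoris sequence of $S^8=M\cup(\RP^3\times D^5)$.

As $M$ is $3$-connected, the composite is null-homotopic on $\RP^2\times\{*\}$. So it factors up to homotopy through a map
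\[(\RP^2\times S^4)/(\RP^2\times\{*\})=\Sigma^4(\RP^2_+)\longrightarrow M.\]
The reduced homology of the source is also concentrated in degrees $4$ and $5$, where it agrees with that of $\RP^2\times S^4$. This map is thus a homology isomorphism between simply connected spaces, and hence a homotopy equivalence. Finally, $\Sigma^4(\RP^2_+)\simeq S^4\vee\Sigma^4\RP^2$.
\end{proof}

\end{document}
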